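\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{introthm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cU}{\mathcal U}
\newcommand{\cS}{\mathcal S}
\newcommand{\cD}{\mathcal D}
\newcommand{\alc}{\mathfrak A}
\newcommand{\ray}{\mathfrak R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cp}{\mathord{\cap}}
\newcommand{\cu}{\mathord{\cup}}
\newcommand{\bw}{\mathbf w}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bu}{\mathbf u}
\DeclareMathOperator{\ptr}{ptr}

\begin{document}

\title[Universality for towers of recollement]
{Universality in the representation theory\\ of towers of recollement}
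\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct towers of recollement, lying between the contour algebras
of depths one and five, in which the dimensions of one simple module
count the zeros of an arbitrary matrix coefficient on a free monoid.
The restriction rules and Gram determinants do not depend on the
matrices. We deduce that equality of simple dimensions is undecidable,
that their generating functions need not be D-finite, and that
exponentially large primes can affect them. We also give a full
tilting module on tensor space for contour algebras of any depth.
\end{abstract}
\maketitle

\section*{Introduction}

Let $A_0\subset A_1\subset\cdots$ be a tower of recollement in the
sense of Cox, Martin, Parker and Xi \cite{cmpx}, with standard modules
$\Delta_n(v)$ and simple heads $L_n(v)$. Two things about such a tower
can usually be computed: the rule for restricting standard modules,
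and their Gram determinants. A small part of this information settles
semisimplicity \cite[Theorem 1.1]{cmpx}. The larger aim of the theory
is to go on to the simple modules of the non-semisimple algebras. We
will show that this step contains an arbitrary counting problem about
products of matrices.

Let $k$ be a field of characteristic other than $2$. We fix $t\in k$,
which is either transcendental over the prime field or (in
characteristic zero) equal to $10$. Given $D\times D$ matrices
$M_1,\ldots,M_q$ over $k$, a row vector $\alpha$ and a column vector
$\beta$, set
$$\zeta_j=\#\{(i_1,\ldots,i_j)\,:\,\alpha M_{i_1}\cdots M_{i_j}\beta=0\}
\qquad(j\geq1).$$

\begin{introthm}
For each $q$ and $D$ there are an integer $m$, a tree $\Gamma$ with a
vertex $Z$, and integer polynomials $c_1,c_2,\ldots$ with the following
property. From any $M_i,\alpha,\beta$ as above one can explicitly
construct a cellular tower of recollement $(A_n)$ over $k$ such that:

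{\rm(i)} $A_n$ is a subalgebra of the $m$-coloured Temperley--Lieb
algebra, generated by the Temperley--Lieb generators and finitely many
elements supported on the first five strands. The weights are the
vertices of $\Gamma$, and restriction of standard modules is given,
without multiplicities, by adjacency in $\Gamma$.

{\rm(ii)} The tower is the fibre at $h=0$ of a family which is free
over $k[h]$ and semisimple over $k(h)$. The Gram determinants of all
standard modules of this family are independent of $M_i,\alpha,\beta$.

{\rm(iii)} For all $j\geq1$ we have
$$\dim L_{4j+13}(Z)=c_j(\zeta_1,\ldots,\zeta_{j-1})-4\zeta_j .$$
The sequences $(\dim L_n(Z))_n$ and $(\zeta_j)_j$ determine each other.
\end{introthm}

Three consequences follow. Already for one fixed tree and one fixed
list of Gram determinants, no algorithm decides whether two towers over
$\QQ$ have the same $\dim L_n(Z)$ for all $n$. The generating function
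of these dimensions need not satisfy any linear differential equation
with polynomial coefficients. And there is a single tower in which every
odd prime $p$ changes the dimension of a simple module by the time $n$
reaches $4\log_2(p+1)+13$, although reduction modulo $p$ does not change
the order of vanishing of any Gram determinant.

This is in contrast with the examples from which the theory grew. For
the Temperley--Lieb algebra \cite{marbook}, the blob algebra
\cite{mw,cgm} and the complex Brauer algebra \cite{marbrauer}, the zeros
of the determinants mark out walls, and the simple modules are described
by reflections in them. Comparable success was anticipated for the
contour algebras in \cite[Section 5]{cmpx}. Recently Morris and Martin
\cite{mm} have pursued the same programme for the algebras of
\cite{kmy}, which they propose as a setting in which to understand how
Gram determinants lead to decomposition matrices. Both of these families
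are obtained from the Temperley--Lieb tower by adding finitely many
generators near one boundary, and so are our towers.

In Section \ref{towers} we give three local axioms under which a tree of
idempotents defines a tower of recollement. Our algebras are introduced
in Section \ref{algebras}, and their determinants are computed in
Section \ref{gram}. The main calculation is in Section \ref{reps}, where
we find the dimensions of $L_n(Z)$ exactly. The vertex $Z$ lies on a
wall, and we show that an excursion beyond the wall contributes to
$L_n(Z)$ through its mirror image on the near side. That mirror image
involves a product of matrices, and can be zero. In Section \ref{univ}
we deduce the Theorem and its consequences. Section \ref{discus}
discusses the scope of these results, and supplies the full tilting
module for contour algebras which was asked for in \cite{cmpx}.

Several of our tools are familiar. Bases indexed by walks appear in
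\cite{mgp,gg}, and the orthogonalisation in Section \ref{gram} is that
of Wenzl \cite{wenzl}. Pairing a walk with its reflection is suggested
by the blob algebra \cite{mw}. The encoding of Post's problem by matrices
is due to Paterson \cite{paterson}. The closest results in spirit are
those of Anick \cite{anick} on Hilbert series of finitely presented
algebras, and of Williamson \cite{williamson} on large primes in
Kazhdan--Lusztig theory; we do not use their methods.

\section{Towers on a tree}\label{towers}

For the moment $k$ may be any commutative ring. Let $I$ be a set of $m$
colours, choose $y_c\in k$ for $c\in I$, and put $\delta=\sum_cy_c$. Let
$\cC(n,l)$ be the free $k$-module on the Temperley--Lieb diagrams with
$n$ southern and $l$ northern nodes in which each line has a colour. The
product $gg'$ is $g$ placed above $g'$. It is zero if the colours do not
match, and a loop of colour $c$ is replaced by $y_c$. Juxtaposition is
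written $\otimes$, and turning a diagram upside down is written $*$.

An uncoloured line means the sum over all its colourings. This defines
the identities $1_n$ (with $1=1_1$), the cup $\cu\in\cC(0,2)$ and the cap
$\cp=\cu^*$. We write $\cu_c$ and $\cp_c$ for their versions of colour
$c$, and $\cp^{(i)}$ for the cap on strands $i$ and $i+1$. A set of
colours also denotes the sum of the corresponding single lines in
$\cC(1,1)$.

Suppose that $k$ is a field with a primitive $m$th root of unity $\nu$,
and $I=\{1,\ldots,m\}$. Taking $\sum_c\nu^cc$ as a bead identifies
$\cC(n,n)$ with the bead form of the contour algebra of infinite depth
\cite[Section 2]{cmpx}, with parameters $\delta_j=\sum_c\nu^{cj}y_c$. The
contour algebra $X^d_{n,m}$ is spanned by the diagrams whose lines of
depth greater than $d$ are uncoloured. Our pictures are the mirror images
of those in \cite{cmpx}: depth is measured from the west, and new strands
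are added in the east.

For $g\in\cC(n,l+1)$ let $B(g)=(1_l\otimes\cp)(g\otimes1)\in\cC(n+1,l)$.
Thus $B$ is the bijection which bends down the last northern node. If
$n\geq1$, the partial trace $\ptr(g)=B(g)(1_{n-1}\otimes\cu)$ closes up
the last strand. We have
\begin{equation}\label{bend}
g'B(g)(g''\otimes1)=B\big((g'\otimes1)gg''\big),\qquad
B(g)B(g')^*=\ptr(gg'^*).
\end{equation}

Let $\Gamma$ be a tree with root $\emptyset$, in which each vertex has a
finite non-zero number of children. The \emph{level} $|v|$ of $v$ is its
distance from the root, and $v^-$ is its parent. Suppose given
self-adjoint idempotents $e_v\in\cC(|v|,|v|)$ such that
$e_\emptyset=1_0$, and $e_v\otimes1$ is the orthogonal sum of the $e_w$
with $w^-=v$.

To each walk $\pi$ on $\Gamma$ we attach a morphism with the same name.
The walk of length zero at $v$ gives $e_v$. A further step up to a child
$w$ replaces $\pi$ by $e_w(\pi\otimes1)$, and a step down replaces $\pi$
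by $B(\pi)$. If $\pi$ ends at $v$ then $e_v\pi=\pi$. Walks start at the
root unless we say otherwise. Let $A(n,l)\subset\cC(n,l)$ be the span of
the elements $\sigma^*\pi$, where $\pi$ and $\sigma$ are walks of lengths
$n$ and $l$ with a common endpoint $v$. We call $|v|$ the level of
$\sigma^*\pi$, and put $A_n=A(n,n)$. We make three assumptions.

\medskip
\noindent{\bf(T1)} \emph{There are non-empty sets $I_v\subset I$ such
that, if $\emptyset,v_1,\ldots,v_l=v$ is the shortest walk to $v$, then
$e_v\equiv I_{v_1}\otimes\cdots\otimes I_{v_l}$ modulo diagrams with
fewer than $l$ propagating lines.}

\medskip
\noindent{\bf(T2)} \emph{For $v\neq\emptyset$ we have
$\ptr(e_v)\in ke_{v^-}$.}

\medskip
\noindent{\bf(T3)} \emph{With at most one exception, the children $v$ of
any given vertex satisfy $\cp^{(i)}e_v\in A_{l-2}\,A(l,l-2)$ for
$1\leq i<l=|v|$.}
\medskip

\begin{lem}\label{basis}
The elements $\sigma^*\pi$ form a basis of $A(n,l)$. The collection $A$
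of these spaces is stable under $*$, $B^{\pm1}$ and $-\otimes1$.
\end{lem}
\begin{proof}
Directly from the definitions, $B(\sigma^*\pi)=\sigma'^*\pi'$, where
$\sigma'$ is $\sigma$ without its last step and $\pi'$ is $\pi$ followed
by the reverse of that step. Also
$\sigma^*\pi\otimes1=\sum_w(\sigma\otimes1)^*e_w(\pi\otimes1)$, summed
over the children of the endpoint. This proves stability, and reduces
linear independence to the case $l=0$.

In a closed walk each step up is matched with the step which next undoes
it. We call such a pair an \emph{arc}. By (T1) the walk is the sum of
those colourings of its arcs in which an arc opened by a step to $v$ has
its colour in $I_v$, plus a combination of lower diagrams. Here `lower'
means that for each $i$ there are at most as many lines from the first
$i$ nodes to the others, and for some $i$ there are fewer. The sets $I_v$
of siblings are disjoint, by orthogonality. Independence follows.
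\end{proof}

Suppose that a walk $\pi$ of length $n$ makes its first step down from a
vertex $u$ of level $i$. Let $\pi_1$ be the walk obtained by deleting
this step and the one before. Then
\begin{equation}\label{descent}
\pi=\pi_1\,\cp^{(i)}(e_u\otimes1_{n-i}).
\end{equation}

\begin{prop}\label{closed}
$A$ is a subcategory of $\cC$. A composite in $A$ which passes through
the object $l$ is a combination of basis elements of level at most $l$.
\end{prop}
\begin{proof}
We show that $g'g\in A$ for basis elements $g\in A(n_1,n_2)$ and
$g'\in A(n_2,n_3)$, by induction on $n=\max n_i$. Each $n_i$ is either
$n$ or at most $n-2$. Up to applying $*$ there are five cases, according
to which $n_i$ equal $n$.

(a) \emph{Only $n_1$.} Write $g=B(g_0)$. Then
$g'g=B((g'\otimes1)g_0)$, and induction applies.

(b) \emph{Only $n_1$ and $n_3$.} We use a second induction on $n_2$. If
$g=\sigma^*\pi$ has level less than $n_2$, then $g'\sigma^*\in A$ by the
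adjoint of (a), and $(g'\sigma^*)\pi$ passes through a smaller object.
The same applies to $g'$. Otherwise $g$ and $g'^*$ are walks, and $g'g$
is a basis element or zero.

(c) \emph{Only $n_2$.} By (\ref{bend}) and induction, $g'g$ is the
partial trace of an element of $A(n_1+1,n_3+1)$. Consider a basis element
$\sigma^*\pi$ of this space. If its level is $n-1$ then it is some $e_v$,
and (T2) applies. Otherwise its level is at most $n-3$, and
$\ptr(\sigma^*\pi)=B(\sigma^*)B(\pi^*)^*$ lies in $A$ by induction.

(d) \emph{Only $n_1$ and $n_2$.} If $g=\sigma^*\pi$ has level less than
$n$, use (c) and then (a). So let $g=e_v$. If $v$ is not an exception in
(T3), apply (\ref{descent}) to the right-hand factor of $g'$. Since
$(e_u\otimes1_{n-i})e_v$ is $e_v$ or $0$, the claim follows from (T3),
induction and (a). The exceptional child is dealt with by subtraction,
because $g'(e_{v^-}\otimes1)\in A$ by (\ref{bend}) and induction.

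(e) \emph{All three.} If $g'=\sigma^*\pi$ has level less than $n$, use
(d) and then (b); similarly for $g$. Otherwise $g'g=e_we_v$.

This proves closure. The argument in (b) now gives the second statement.
\end{proof}

It follows that the $\sigma^*\pi$ form a cellular basis \cite{gl} of
$A_n$. The cell module $\Delta_n(v)$ is $e_vA(n,|v|)$ modulo terms of
lower level, and has as basis the walks of length $n$ to $v$. (This is a
right module; we pass between left and right using $*$.) Its bilinear
form is given by $\pi\sigma^*\equiv\langle\pi,\sigma\rangle e_v$. Over a
field, $\dim L_n(v)$ is the rank of this form.

\begin{thm}\label{tower}
Let $k$ be a field and $\delta\neq0$. Then $(A_n)$ is a tower of
recollement with standard modules $\Delta_n(v)$. The restriction of
$\Delta_n(v)$ is filtered by the $\Delta_{n-1}(w)$, one for each
neighbour $w$ of $v$ with $|w|<n$. If all vertices of level at least $d$
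have just one child, then for $n\geq d$ the algebra $A_n$ is generated by
$A_d\otimes1_{n-d}$ and the Temperley--Lieb generators.
\end{thm}
\begin{proof}
We check axioms (A1--6) of \cite{cmpx}, for the idempotents
$\epsilon_{n,i}=\delta^{-i}1_{n-2i}\otimes(\cu\cp)^{\otimes i}$. The
image of $\epsilon_{n,i}$ is isomorphic in $A$ to the object $l=n-2i$.
This gives (A1), and shows that $A_n\epsilon_{n,i}A_n$ is the span of the
basis elements of level at most $l$. Modulo lower levels,
$\epsilon_{n,i}A_n\epsilon_{n,i}$ is isomorphic to
$\bigoplus_{|v|=l}ke_v$, and the multiplication map in (A2) sends the
basis $\sigma^*\otimes\pi$ to the basis $\sigma^*\pi$. The inclusion in
(A3) is $-\otimes1$, and the isomorphism in (A4) is induced by $B$.

Let $\pi$ be a walk of length $n-1$ to a neighbour $w$ of $v$, and let
$a\in A_{n-1}$. Then $\pi a$ is a combination of walks to $w$, plus a
term $g$ of level at most $|w|-2$. If $w=v^-$, then $e_v(g\otimes1)$
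vanishes in $\Delta_n(v)$. If $w^-=v$, then in $\Delta_n(v)$ the element
$e_vB(g)$ is a combination of walks whose last step is up. So these walks
span a submodule $\Delta_{n-1}(v^-)$, with quotient
$\bigoplus_{w^-=v}\Delta_{n-1}(w)$. This gives (A5), and also (A6), which
concerns the weights other than the root.

Finally, the span of the basis elements of $A_n$ of level less than $n$
is
$$A(n-2,n)A(n,n-2)=(A_{n-1}\otimes1)(1_{n-2}\otimes\cu\cp)(A_{n-1}\otimes1).$$
For $n>d$ the other basis elements have the form $e_{v^-}\otimes1$. The
last statement follows by induction.
\end{proof}

\begin{ex}\label{contour}
Take as vertices of level $l\leq d$ the words of length $l$ in $I$, with
$e_v$ the corresponding coloured identity diagram. Give each vertex of
level at least $d$ one child. Then (T1--3) are immediate. The closed
walks are the diagrams coloured to depth $d$, and so $A_n=X^d_{n,m}$.
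\end{ex}

\section{Intermediate contour algebras}\label{algebras}

From now on $k$ and $t$ are as in the Introduction. Fix integers
$r,s\geq1$ and signs $\varepsilon_1,\ldots,\varepsilon_s$ with sum $1$.
We use the following $m=3r+s+2$ colours, where $1\leq i\leq r$ and
$1\leq j\leq s$, with loop values in $k[h]$:
$$\begin{array}{c|ccccc}
c&Z&Z_i&O&P_i^{\pm}&Y_j\\ \hline
y_c&h&h&t&\pm t&\varepsilon_jt
\end{array}$$
Thus $\delta=2t+(r+1)h$. The line $P_i=P_i^++P_i^-$ has loop value $0$,
and $Y=\sum_jY_j$ has loop value $t$.

The span of the cups $\cu_{Y_j}$ carries the non-degenerate symmetric
form $(\bx,\by)\mapsto\bx^*\by$. Put $\omega=\sum_j\cu_{Y_j}$. Choose a
non-degenerate subspace $W$ of this span such that

\medskip
\noindent{\bf(W)} \emph{$W$ is orthogonal to $\omega$, and each non-zero
vector in $W$ has more than $s/2$ non-zero coordinates.}
\medskip

\noindent We identify $\operatorname{End}(W)$ with the span of the
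elements $\bx\by^*\in\cC(2,2)$ with $\bx,\by\in W$. This respects
products and adjoints. Now choose \emph{any} self-adjoint idempotents
$\mu_1,\ldots,\mu_r$ in $\operatorname{End}(W)$, and set
$$J=Y\otimes Y-t^{-1}\omega\omega^*,\qquad
b_i=J\otimes Z_i+\mu_i\otimes P_i .$$
Then $J$ is a self-adjoint idempotent with $\cp J=0$ and
$J\mu_i=\mu_i=\mu_iJ$. Hence the $b_i$ are orthogonal self-adjoint
idempotents lying under $J\otimes1$.

We name the vertices of $\Gamma$ by their idempotents, omitting tensor
signs. The children of the root are the $m$ colours. Next there are the
\emph{marked} vertices, which are those of level at least two in the
chains
$$Y_j\;\text{---}\;Y_jY\;\text{---}\;Y_jYZ_i,\qquad\quad
Z\;\text{---}\;ZZ\;\text{---}\;ZZY\;\text{---}\;ZZJ\;\text{---}\;ZZb_i .$$
Finally each vertex $v\neq\emptyset$ has one \emph{residual} child, whose
idempotent is $e_v\otimes1$ minus those of the marked children of $v$. So
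$\Gamma$ is a finite tree with finitely many infinite rays attached.

\begin{prop}\label{axioms}
This tree of idempotents satisfies {\rm(T1--3)}.
\end{prop}
\begin{proof}
Modulo diagrams with fewer propagating lines, $J\equiv YY$ and
$b_i\equiv YYZ_i$. The set $I_v$ of a residual vertex contains $O$. This
gives (T1). For (T2) we have $\ptr(J)=(t-t^{-1})Y$ and $\ptr(b_i)=hJ$. The
other marked vertices are obvious, and the residual ones follow by
subtraction.

In (T3) the residual children are the exceptions. If $v$ is marked then
$\cp^{(i)}e_v=0$ for $i>1$, either because the colours differ or because
$\cp J=0$. Also $\cp^{(1)}e_v=e\,(\cp_c\otimes1_{|v|-2})$, where $c$ is
$Y_j$ or $Z$, and $e$ is one of $1_0,Z_i,Y,J,b_i$. The second factor lies
in $A$ by Lemma \ref{basis}, and it remains to see that $J$ and $b_i$ do.
But $J$ is a combination of the basis elements $Y_jY$ and
$\cu_{Y_j}\cp_{Y_l}$. Likewise $b_i$ is a combination of the basis
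elements $Y_jYZ_i$ and $\cu_{Y_j}\cp_{Y_l}\otimes c'$ with $c'\in I$.
\end{proof}

We obtain algebras $A_n$ which are free over $k[h]$. They form a tower of
recollement both over $k(h)$ and at $h=0$, generated by $A_5$ and the
Temperley--Lieb generators. In particular, when the contour algebras are
identified with coloured diagram algebras as above, we have
$$X^1_{n,m}\subset A_n\subset X^5_{n,m}.$$

\section{Gram matrix results}\label{gram}

We work over a field, and begin with an arbitrary tree satisfying
(T1--3). Call $v$ \emph{regular} if there is a self-adjoint idempotent
$f_v\in A_{|v|}$, congruent to $e_v$ modulo lower levels, such that
$A(|v|,l)f_v=0$ for all $l<|v|$. Such an element is unique, satisfies
$f_v=e_vf_v$, and for regular $v,w$ we have
\begin{equation}\label{schur}
f_wAf_v=0\quad(v\neq w),\qquad f_vAf_v=kf_v .
\end{equation}
By (\ref{descent}), the annihilation condition holds for an element
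$f=e_vf$ as soon as all $\cp^{(i)}f$ vanish. Vertices of level at most
one are regular. If $v$ and $v^-$ are regular then
$(f_{v^-}\otimes1)f_v=f_v$, and so $\ptr(f_v)=\eta_vf_{v^-}$ for a scalar
$\eta_v$.

\begin{lem}\label{wenzl}
Suppose that $v$ and $v^-$ are regular and $\eta_v\neq0$. Then the
children $w$ of $v$ are regular, and
\begin{equation}\label{split}
f_v\otimes1=\eta_v^{-1}B(f_v)^*B(f_v)+\sum_wf_w,\qquad
\delta=\eta_v^{-1}+\sum_w\eta_w .
\end{equation}
\end{lem}
\begin{proof}
As $B(f_v)B(f_v)^*=\eta_vf_{v^-}$, the element
$g=f_v\otimes1-\eta_v^{-1}B(f_v)^*B(f_v)$ is a self-adjoint idempotent
with $B(f_v)g=0$. A morphism from $|v|+1$ to a smaller object has the
form $B(a)$, and $B(a)(f_v\otimes1)=B(af_v)$ is a multiple of $B(f_v)$.
So all such morphisms annihilate $g$. Since $g\equiv\sum_we_w$ modulo
lower levels, we get $ge_wg=e_wg$. Taking adjoints shows that $e_w$
commutes with $g$, and we may take $f_w=e_wg$. The second equation is the
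partial trace of the first.
\end{proof}

For a walk $\pi$ through regular vertices, starting anywhere, define
$\hat\pi$ as we defined $\pi$ but with each $e_v$ replaced by $f_v$. Let
$\eta(\pi)$ be the product of the $\eta_w$ over the steps $w\to w^-$ of
$\pi$. Let $\sigma$ be another such walk, with the same starting point
and length, and let $\pi$ end at $v$. Then (\ref{schur}) and induction
give
\begin{equation}\label{orth}
\hat\pi\hat\pi^*=\eta(\pi)f_v,\qquad \hat\pi\hat\sigma^*=0 .
\end{equation}

Now return to the tree of Section \ref{algebras}. We call the vertices
$Z$, $Z_i$, $Y_jYZ_i$ and $ZZb_i$ the \emph{walls}. The subfield generated
by $t$ has an absolute value with $|t|=10$ and $|2|\geq1$: the usual one
if $t=10$, and the one given by degree otherwise.

\begin{prop}\label{dets}
Over $k(h)$ every vertex is regular, and every $\eta_v$ is non-zero and
independent of $W$ and the $\mu_i$. The Gram determinant of $\Delta_n(v)$
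is $\prod_\pi\eta(\pi)$, taken over the walks of length $n$ to $v$. Its
order of vanishing at $h=0$ does not depend on $k$.
\end{prop}
\begin{proof}
For a marked vertex, $f_v$ is obtained from $e_v$ by replacing the initial
factor $Y_jY$ by $Y_jY-(\varepsilon_jt)^{-1}\cu_{Y_j}\cp_{Y_j}$, or the
initial factor $ZZ$ by $ZZ-h^{-1}\cu_Z\cp_Z$. Indeed the result is
killed by every cap. Taking partial traces gives
$$\begin{array}{c|ccccccc}
v&c&Y_jY&Y_jYZ_i&ZZ&ZZY&ZZJ&ZZb_i\\ \hline
\eta_v&y_c&t-(\varepsilon_jt)^{-1}&h&h-h^{-1}&t&t-t^{-1}&h
\end{array}$$
By (\ref{split}) the value of $\eta$ at the residual child of $v$ is
$\delta-h$ for $v=Z$, and $\delta-t$ for $v=Y_j$ or $ZZY$. It is
$\delta-t-\eta_v^{-1}$ for $v=ZZ$, and $\delta-rh-\eta_v^{-1}$ for
$v=Y_jY$ or $ZZJ$. In all other cases it is $\delta-\eta_v^{-1}$.

Induction on the level now gives the behaviour at $h=0$. There $\eta_v$
has a simple zero if $v$ is a wall. It has a simple pole if $v$ is $ZZ$
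or the child of a wall other than $Z$. Everywhere else it takes a finite
value of absolute value at least $1$. In particular $\eta_v\neq0$, so
that Lemma \ref{wenzl} applies at each stage.

Consider the matrix expressing the $\hat\pi$ in terms of the $\pi$ in
$\Delta_n(v)$. By the filtration in Theorem \ref{tower} it is block
triangular, and its diagonal blocks are the corresponding matrices for
$n-1$. So it has determinant $1$, and (\ref{orth}) completes the proof.
\end{proof}

In particular $A_n$ is semisimple over $k(h)$.

Let $\alc$ be the component of the root when the walls are deleted from
$\Gamma$; this is the fundamental alcove. Let $\ray$ be the ray consisting
of the residual child $Z(1-Z)$ of $Z$ and its descendants. \emph{At $h=0$
the vertices of $\alc$ and $\ray$, and their neighbours, are still
regular, and $\eta_v\neq0$ for $\emptyset\neq v\in\alc\cup\ray$.} This
follows from the same calculation, once we note that $v=Z(1-Z)$ is
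regular with $f_v=e_v$ and $\eta_v=2t$.

\section{Representations of intermediate contour algebras}\label{reps}

In this section $h=0$. For a word $\bw=i_1\cdots i_j$ in
$\{1,\ldots,r\}$ put $\mu_\bw=\mu_{i_j}\cdots\mu_{i_1}$. Let $N_j$ be the
number of words of length $j$ with $\mu_\bw\neq0$, where $N_0=1$.

We count closed walks with a weight $x$ for each arc. The excursions from
a vertex along a ray, up to their first return, are counted by the series
$\xi=x+x^2+2x^3+\cdots$ which satisfies $\xi(1-\xi)=x$. Set
$$R=\Big(1-(2r+1)\xi-\frac{sx}{1-2\xi}\Big)^{-1},\qquad
\Theta=\sum_{j\geq0}N_j\frac{\xi^j}{(1-\xi)^{j+1}} .$$
Then $R$ counts the closed walks at the root which stay in $\alc$.

\begin{thm}\label{simple}
We have
$$\sum_{n\geq0}\dim L_{2n+1}(Z)\,x^n=
\cfrac{R}{1-\xi-\cfrac{2x}{1-\xi-\cfrac{x}{1-\xi-x\Theta}}}\ .$$
\end{thm}

The proof occupies the rest of the section. Let $\cK$ be the span of the
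diagrams having a line of some colour $Z_i$. Let $\cK'$ be the span of
those having a line of colour $Z$ or of some colour $Z_i$. Loops of these
colours vanish, so $\cK\subset\cK'$ are ideals of $\cC$ for both
composition and $\otimes$. Note that $Z\notin\cK$. Also $f_v\notin\cK'$
for $v\in\alc$, since closing up all the strands of $f_v$ gives a
non-zero scalar.

Let $v$ lie in one of the two sets $\alc$ and $\ray$. Iterating
(\ref{split}) gives a decomposition into orthogonal idempotents
\begin{equation}\label{stopped}
f_v\otimes1_n=\sum_\pi\eta(\pi)^{-1}\,\hat\pi^*\hat\pi\otimes1_{n-|\pi|}.
\end{equation}
Here $\pi$ runs over the walks from $v$, stopped when they first leave
that set or else after $n$ steps, and $|\pi|$ is the length of $\pi$. A
walk leaves $\ray$ at $Z$. It leaves $\alc$ either at $Z$, or at $Z_i$ or
$Y_jYZ_i$; in the last two cases $\hat\pi\in\cK$.

We first study reflection in the wall $Z$. Let $\Gamma'$ consist of $ZZ$
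and its descendants. For $v\in\Gamma'$ we have $e_v=Z\otimes Z\otimes e'_v$,
and $e'_v\in A$ by the proof of Proposition \ref{axioms}. Using the $e'_v$
in place of the $e_v$, a closed walk of length $n$ at $ZZ$ in $\Gamma'$
defines an element $\kappa\in A(n,0)$. Let $E_n$ be the span of these
elements.

\begin{lem}\label{live}
We have $E_n\cap\cK'=E_n\cap\cK$, and
$$\sum_n\dim\big(E_{2n}/(E_{2n}\cap\cK)\big)\,x^n=\Lambda,
\qquad\text{where}\quad
\Lambda=\Big(1-\xi-\frac{x}{1-\xi-x\Theta}\Big)^{-1}.$$
\end{lem}
\begin{proof}
Each child of $ZZJ$ begins a ray. An excursion along the ray beginning
with $e'$ contributes $(1_2\otimes\cp)(e'\otimes g\otimes1)$, where $g$ is
an uncoloured diagram with no northern nodes. This is linear in $e'$. So
without changing $E_n$ we may use $J\otimes1$ in place of
$J\otimes1-\sum b_i$ for the residual ray, and we do so.

Call an arc \emph{outer}, \emph{inner}, or an \emph{$i$-arc} if it is
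opened by a step up to $ZZY$, $ZZJ$, or $ZZb_i$ respectively. Call all
other arcs \emph{free}. The indices of the $i$-arcs within an inner arc
spell a word $\bw$. Modulo $\cK$ we have $b_i\equiv\mu_i\otimes P_i$. Thus
each $i$-arc becomes a line $P_i$, and an inner arc runs alongside its
outer arc through a box. The box contains $J$ if $\bw$ is empty, and
$\mu_\bw$ otherwise. Say that $\kappa$ is \emph{live} if all of its boxes
are non-zero. The walks which are not live lie in $\cK$. The possible
interiors of an inner arc of a live walk are counted by $\Theta$, and so
the live walks are counted by $\Lambda$. It remains to prove that they
are linearly independent modulo $\cK'$.

When we expand a box into diagrams, a term of $Y\otimes Y$ \emph{keeps}
the inner arc. A term $\cu_{Y_j}\cp_{Y_l}$ \emph{breaks} the outer arc:
the outer line, of colour $Y_l$, ends at the first node of the inner arc,
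and resumes with colour $Y_j$ at its second node. For a live $\kappa$ we
define a diagram $d(\kappa)$ as follows. Colour the free arcs $O$ and the
$i$-arcs $P_i^+$. Keep the inner arcs whose word is empty, break at the
others, and colour the resulting $Y$-lines so that the coefficient in
$\kappa$ is non-zero.

This last choice is possible. The breaks along one outer arc give
non-zero $s\times s$ matrices $C^{(1)},\ldots,C^{(a)}$ of coefficients,
all of whose rows and columns lie in $W$. We need indices
$j_0,\ldots,j_a$ with $C^{(i)}_{j_ij_{i-1}}\neq0$ for all $i$. By (W)
each matrix has more than $s/2$ non-zero columns, and each such column has
more than $s/2$ non-zero entries. So the $j_i$ can be chosen in turn.

Suppose that $d(\kappa)$ occurs in $\kappa'$. Every $O$-line comes from a
free arc, so every free arc of $\kappa$ is a free arc of $\kappa'$.
Suppose that $\kappa'$ has no other free arcs. Then the $P$-lines show
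that $\kappa$ and $\kappa'$ have the same $i$-arcs. A $Y$-line nested in
another must be an inner arc of $\kappa'$, and so must the pair formed by
the nearest $Y$-nodes on the two sides of an $i$-arc. Hence every inner
arc of $\kappa$ is an inner arc of $\kappa'$. If there are again no
others, then the remaining nodes pair off consecutively into outer arcs,
and $\kappa'=\kappa$. Thus the coefficients of the $d(\kappa)$ in the live
walks form a triangular matrix with non-zero diagonal, if we order first
by the number of free arcs and then by the number of inner arcs. No
$d(\kappa)$ lies in $\cK'$, and the result follows.
\end{proof}

Put $H_n=Z\,A(n+1,1)\,(Z\otimes1_n)$, which has as basis the walks of
length $n$ from $Z$ to $Z$. Then $H=\bigoplus H_n$ is a graded algebra
under concatenation, given by $a\cdot a'=a'(a\otimes1_l)$ for
$a'\in H_l$. Each $H_n$ has the form $aa'^*=\langle a,a'\rangle Z$. This
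is multiplicative on products whose factors have matching lengths.

\begin{lem}\label{ideal}
The radical of this form is a two-sided ideal of $H$ containing
$H\cap\cK$.
\end{lem}
\begin{proof}
The containment holds because $Z\notin\cK$. For an endomorphism $g$ of
$Z\otimes1_n$ in $\cC$, define $\tau(g)$ by $\ptr^n(g)=\tau(g)Z$. Over
$k[h]$, closing up all strands of $g$ gives $h\tau(g)$. Hence
$\tau(gg')=\tau(g'g)$ over $k[h]$, and so also at $h=0$. Now let
$a\in H_n$ be in the radical, $a'\in H_l$ and $a''\in H_{n+l}$. Then
$\langle a'\cdot a,a''\rangle Z=a\big((a'\otimes1_n)a''^*\big)=0$, and
\[\langle a\cdot a',a''\rangle=\tau\big(a''^*a'(a\otimes1_l)\big)
=\tau\big(a\ptr^l(a''^*a')\big)=0.\qedhere\]
\end{proof}

We define three graded subspaces of $H$, spanned by the excursions which
go up, sideways and down from $Z$.
\begin{itemize}
\item $\cU$ consists of the
$U(\kappa)=Z\otimes\cp_Z(1\otimes\kappa\otimes1)$ with $\kappa\in E_n$. It
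is spanned by the walks from $Z$ to $Z$ whose other vertices lie in
$\Gamma'$.
\item $\cS$ is spanned by the $\hat\pi$ for walks $\pi$ from $Z$ to $Z$, of
positive length, whose other vertices lie in $\ray$.
\item $\cD$ is spanned by the $D(\lambda)=\cp_Z\otimes\hat\lambda\otimes Z$,
where $\lambda$ is a closed walk at the root in $\alc$. These are the
$\hat\pi$ for the excursions from $Z$ into $\alc$.
\end{itemize}
By (\ref{orth}) the form on $\cS$ is non-degenerate. Straightening a line
of colour $Z$ gives
\begin{equation}\label{mirror}
\langle U(\kappa),D(\lambda)\rangle=\kappa\hat\lambda^* .
\end{equation}

\begin{lem}\label{gens}
{\rm(i)} Modulo $\cK$, the algebra $H$ is generated by $\cU$, $\cS$ and
$\cD$.

{\rm(ii)} If $U(\kappa)$ is orthogonal to $\cD$ then $\kappa\in\cK$.

{\rm(iii)} We have
$\sum_n\dim L_{2n+1}(Z)x^n=R\sum_n\operatorname{rank}(H_{2n})x^n$.
\end{lem}
\begin{proof}
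Let $a\in ZA(n,1)=\Delta_n(Z)$, and multiply it on the right by
(\ref{stopped}) with $v=\emptyset$. The walks which stay in $\alc$
contribute zero, by (\ref{schur}). Hence
\begin{equation}\label{firsthit}
\Delta_n(Z)\equiv\sum_\pi H_{n-|\pi|}\,(\hat\pi\otimes1_{n-|\pi|})
\pmod{\cK},
\end{equation}
summed over the walks stopped at $Z$. By (\ref{orth}) the summands are
orthogonal, and on each of them the form is a non-zero multiple of that on
$H$. This proves (iii).

For (i) consider a walk $a$ of length $n>0$ from $Z$ to $Z$. If its first
step is to $ZZ$, cut it at its first return to see that $a\in\cU\cdot H$.
If its first step is down, then $a=a'(\cp_Z\otimes1_{n-1})$ with
$a'\in\Delta_{n-1}(Z)$, and (\ref{firsthit}) gives $a\in\cD\cdot H+\cK$.
If its first step is to $v=Z(1-Z)$, then $a=a(f_v\otimes1_{n-1})$, and
(\ref{stopped}) gives $a\in\cS\cdot H$ in the same way.

For (ii) multiply $\kappa$ on the right by (\ref{stopped}) with
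$v=\emptyset$. A walk which stays in $\alc$ contributes zero: by
(\ref{mirror}) if it is closed, and by (\ref{schur}) if not. The other
terms lie in $\cK'$. So $\kappa\in\cK'$, and Lemma \ref{live} applies.
\end{proof}

A \emph{monomial} is a product of homogeneous elements of $\cU$, $\cS$ and
$\cD$. Its \emph{state} at time $i$ is $\cU$, $\cS$ or $\cD$ if $i$ falls
strictly inside a factor of that type. Otherwise its state is $\bullet$.

\begin{lem}\label{states}
Suppose that $a,a'\in H_n$ are monomials with $\langle a,a'\rangle\neq0$.
Then at each time either one of them has state $\cU$, or both have state
$\cS$, or both have state $\bullet$.
\end{lem}
\begin{proof}
By linearity we may assume that the factors in $\cS$ and $\cD$ are of the
form $\hat\pi$. Suppose that neither state at time $i$ is $\cU$. Cutting at
that time gives $a=a_2(a_1\otimes1_{n-i})$ with
$a_1\in f_vA(Z\otimes1_i)$. Here $v=Z$, $v\in\ray$ or $v\in\alc$,
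according as the state is $\bullet$, $\cS$ or $\cD$. Similarly we obtain
$a'_1$ and $v'$. Now $a_1a_1'^*\in f_vAf_{v'}$ is non-zero. So $v=v'$, and
$a_1a_1'^*$ is a non-zero multiple of $f_v$. But it factors through
$Z\otimes1_i$, and so lies in $\cK'$. Therefore $v\notin\alc$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{simple}]
Let $\cU^0$ be the span of the $U(\kappa)$ with $\kappa$ live. It has
Hilbert series $x\Lambda$, and $\cU\subset\cU^0+\cK$. Choose a graded
complement $\cD^0$ in $\cD$ to the subspace orthogonal to $\cU^0$. By
Lemma \ref{gens}(ii), $\cU^0$ and $\cD^0$ are perfectly paired.

By Lemma \ref{states}, the only monomials which can pair non-trivially
with an element of $\cD$ are single elements of $\cU$. So an element of
$\cD$ orthogonal to $\cU^0$ lies in the radical. Choose homogeneous bases
of $\cU^0$, $\cS$ and $\cD^0$. By Lemmas \ref{ideal} and \ref{gens}(i),
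the words in these bases span $H$ modulo its radical. We claim that their
Gram matrix is non-singular.

Define the degree of a word to be the number of times at which its state
is $\cU$, minus the number at which it is $\cD$. By Lemma \ref{states},
$\langle a,a'\rangle=0$ if $\deg a+\deg a'<0$. If $\deg a+\deg a'=0$, the
pairing vanishes unless the states of $a'$ are obtained from those of $a$
by interchanging $\cU$ and $\cD$. For two such sequences of states it is
a tensor product of perfect pairings, one for each factor. So the Gram
matrix is block triangular about its anti-diagonal, with non-singular
blocks there. This proves the claim.

As $\cS$ has Hilbert series $\xi$, we conclude that
$$\sum_n\operatorname{rank}(H_{2n})\,x^n=(1-\xi-2x\Lambda)^{-1}.$$
Now apply Lemma \ref{gens}(iii).
\end{proof}

\section{Universality}\label{univ}

It remains to choose the idempotents $\mu_i$. We first show that (W) is no
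restriction.

\begin{lem}\label{code}
Let $W$ be a space of dimension $w$ with a non-degenerate symmetric form.
After scaling the form, $W$ embeds isometrically as a subspace satisfying
{\rm(W)}, with $s=12w+1$ and with signs depending only on $w$.
\end{lem}
\begin{proof}
Let $a_1,\ldots,a_w$ be coordinates on $W$. Write
$\langle\bx,\bx\rangle=\sum_ia_i(\bx)a'_i(\bx)$ with the $a'_i$ linear.
The coordinates of the embedding, with their signs, are as follows. For
each $i$ take $a_i+a'_i$ and $0$ with sign $+$, and $a_i$ and $a'_i$ with
sign $-$. For $1\leq j\leq4w$ take $\sum_it^{ij}a_i$ twice, once with each
sign. Finally take $0$ with sign $+$.

The signs sum to $1$, the signed sum of the coordinates is $0$, and the
signed sum of their squares is $2\langle\bx,\bx\rangle$. The powers $t^j$
are distinct, so for $\bx\neq0$ at most $w-1$ of the sums
$\sum_it^{ij}a_i(\bx)$ vanish (as in a Reed--Solomon code). This leaves at
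least $6w+2$ non-zero coordinates.
\end{proof}

\begin{lem}\label{encode}
Given $M_1,\ldots,M_q,\alpha,\beta$, there are $r=q+3$ self-adjoint
idempotents, on a non-degenerate space whose dimension depends only on $q$
and $D$, for which
$$\sum_{j\geq0}N_jz^j=F+\frac{zF^2}{1-z(F-G)},$$
where
$$F=\frac1{1-(r-1)z},\qquad
G=2\sum_{j\geq1}\zeta_j\Big(\frac z{1-z}\Big)^{2j+1}.$$
\end{lem}
\begin{proof}
We use the alphabet $\Sigma=\{a,b,1,\ldots,q\}$. Let
$W_0=k\mathbf e\oplus\bigoplus_{l\in\Sigma}V_l$, where each $V_l$ is a
copy of the row space $k^{D+1}$. For $l\in\Sigma$ define an idempotent
$\theta_l$ on $W_0$ with image $V_l$ as follows. The map $\theta_a$ sends
$\mathbf e$ to $(\alpha,1)\in V_a$. For $1\leq i\leq q$, the map $\theta_i$
sends both $V_a$ and $V_b$ to $V_i$ by right multiplication by
$M_i\oplus1$. The map $\theta_b$ sends each of $V_1,\ldots,V_q$ identically
to $V_b$. Each $\theta_l$ is the identity on $V_l$ and zero on the
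summands not mentioned. Let $\gamma\in W_0^*$ be given by the column
$(\beta,-1)$ on $V_b$, and be zero on the other summands.

Call a word in $\Sigma$ \emph{special} if, when each run of equal letters
is replaced by a single letter, it becomes $a\,i_1\,b\,i_2\,b\cdots i_j\,b$
with $j\geq1$. Then $\psi(\bw)=\gamma(\theta_\bw\mathbf e)$ equals
$\alpha M_{i_1}\cdots M_{i_j}\beta-1$ for special words, and is zero for
all others.

Let $W=k\oplus W_0\oplus W_0^*$, with the standard form on $k$ and the
hyperbolic form on the rest. The $\mu_l=1\oplus\theta_l\oplus\theta_l^T$
are self-adjoint idempotents. The vector $\bu=(1,\mathbf e,\gamma)$ has
$\langle\bu,\bu\rangle=1$, and our last idempotent $\mu_0$ is the
orthogonal projection onto $k\bu$. For a word $\bw$ in $\Sigma$ we have
$\mu_\bw\bu\neq0$, since its first coordinate is $1$, and
$$\langle\bu,\mu_\bw\bu\rangle=1+\psi(\bw)+\psi(\bw^{\rm rev}).$$
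A word and its reverse cannot both be special. Hence the words for which
this scalar vanishes are counted by $G$. A product of our $r$ idempotents
is zero exactly when one of these words occurs between two consecutive
factors $\mu_0$. Since $F$ counts all words in $\Sigma$, the formula
follows.
\end{proof}

\begin{proof}[Proof of the Theorem in the Introduction]
Apply the construction of Section \ref{algebras} to the idempotents of
Lemma \ref{encode}, embedded as in Lemma \ref{code}. Parts (i) and (ii)
follow from Theorem \ref{tower} and Propositions \ref{axioms} and
\ref{dets}.

By Theorem \ref{simple}, for $l\geq1$ the difference
$\dim L_{2l+7}(Z)-2N_l$ is an integer polynomial in $N_1,\ldots,N_{l-1}$
depending only on $r$ and $s$. By Lemma \ref{encode}, the $N_l$ with
$l<2j+3$, and also $N_{2j+3}+2\zeta_j$, are integer polynomials in
$\zeta_1,\ldots,\zeta_{j-1}$ depending only on $r$. Taking $l=2j+3$ gives
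(iii).
\end{proof}

\begin{cor}\label{undec}
Take $k=\QQ$, $t=10$, $q=5$ and $D=3$. There is no algorithm which, given
the generators of two of these towers, decides whether their modules
$L_n(Z)$ have equal dimensions for all $n$. This remains so when one of
the towers is a suitable fixed one.
\end{cor}
\begin{proof}
Post's correspondence problem asks, for pairs $(u_i,v_i)$ of words in the
letters $1$ and $2$, whether $u_{i_1}\cdots u_{i_j}=v_{i_1}\cdots v_{i_j}$
for some non-empty sequence of indices. It is undecidable for five pairs
\cite{neary}. Let $[u]$ be the value of $u$ as a numeral in base three,
which determines $u$. Following \cite{paterson}, put
$$M_i=\begin{pmatrix}3^{|u_i|}&0&0\\0&3^{|v_i|}&0\\
{[u_i]}&{[v_i]}&1\end{pmatrix},\qquad\alpha=(0,0,1),\qquad\beta=(1,-1,0)^T.$$
Then $\alpha M_{i_1}\cdots M_{i_j}\beta
=[u_{i_1}\cdots u_{i_j}]-[v_{i_1}\cdots v_{i_j}]$. So there is no solution
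if and only if the dimensions agree with those of a fixed tower for which
all $\zeta_j$ vanish.
\end{proof}

\begin{cor}\label{dfinite}
There is one of these towers over $\QQ$ for which
$\sum_n\dim L_{2n+1}(Z)x^n$ is not D-finite.
\end{cor}
\begin{proof}
The functions $i_1\cdots i_j\mapsto\alpha M_{i_1}\cdots M_{i_j}\beta$, for
varying $D$, form an algebra under pointwise operations. It contains the
indicator functions of regular languages, the number of occurrences of a
letter, and $2$ raised to that number \cite{br}. So for $q=2$ it contains
the function equal to $l-2^i$ on the words $1^i2^l$, and to $1$ on all
other words. For this function $\sum_j\zeta_jy^{2j}=\sum_{i\geq0}y^{2(i+2^i)}$.
By Hadamard's gap theorem this has the unit circle as a natural boundary.

Substitute $x=y(1+y)/(1+2y)^2$, so that $\xi=y/(1+2y)$. By Theorem
\ref{simple} and Lemma \ref{encode}, the series $\sum_j\zeta_jy^{2j}$ is
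then a fractional linear function of our generating series, with
coefficients in $\QQ(y)$. If the latter were D-finite, the former would
continue meromorphically along all paths avoiding a finite set. This is a
contradiction.
\end{proof}

\begin{cor}\label{primes}
There is one of these towers, defined over $\ZZ[\frac12,t^{\pm1}]$, with
the following property. For every odd prime $p$ and
$n=4\lfloor\log_2(p+1)\rfloor+13$, the dimension of $L_n(Z)$ is smaller
over $\mathbb F_p(t)$ than over $\QQ(t)$. Every Gram determinant vanishes
to the same order at $h=0$ over the two fields.
\end{cor}
\begin{proof}
Take $M_i=\left(\begin{smallmatrix}2&0\\i&1\end{smallmatrix}\right)$ for
$i=1,2$, with $\alpha=(0,1)$ and $\beta=(1,0)^T$. The form in Lemma
\ref{encode} is unimodular, so the construction divides only by $2$ and
$t$. The words of length $j$ give the integers from $2^j-1$ to
$2^{j+1}-2$. Thus all $\zeta_j$ vanish in characteristic zero, while in
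characteristic $p$ the first non-zero one has
$j=\lfloor\log_2(p+1)\rfloor$. The last statement is part of Proposition
\ref{dets}.
\end{proof}

\section{Discussion}\label{discus}

The dimensions of the standard modules depend only on $\Gamma$. So
whenever two of our towers on the same tree have different simple
dimensions, they have different decomposition matrices. No rule which uses
only the graph, the positions of the walls and the Gram determinants can
therefore give the decomposition numbers of all towers of recollement,
even in characteristic zero.

The way in which the determinants miss the $\mu_i$ can be seen in the
small matrix
$$\begin{pmatrix}h^2&h&0&\mu\\h&h^2&0&0\\0&0&0&h\\\mu&0&h&0\end{pmatrix}.$$
This models the pairings between one excursion up and three excursions
down. Its determinant is $h^4(1-h^2)$ for every $\mu$, but its rank at
$h=0$ is $2$ or $0$ according as $\mu\neq0$ or $\mu=0$. In our towers the
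branching beyond the wall allows a product of matrices to play the part of
$\mu$.

We should be clear about what has not been proved. Each single dimension
is of course computable, and Corollary \ref{undec} concerns the whole
tower. Also our results are about algebras lying between two contour
algebras. They do not determine the decomposition numbers of the
$X^d_{n,m}$ themselves, or show that these behave in the same way. They do
show that a solution must use more than the axioms, finite generation and
the determinants.

The tree description does settle another question about the contour
algebras. Martin and Ryom-Hansen \cite{mr} found a full tilting module
for the blob algebra on tensor space, and the lack of an analogue is noted
in \cite[Section 5]{cmpx}. Let $k$ be any algebraically closed field whose
characteristic does not divide $m$, and let the $y_c$ be arbitrary subject
to $\delta\neq0$. Let $V$ have orthonormal basis $\{c_+,c_-:c\in I\}$, and
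choose $a_c$ with $a_c^2+a_c^{-2}=y_c$. Send the line $c$ to the
projection onto the span of $c_+$ and $c_-$. Send $\cu_c$ to
$a_c\,c_+\otimes c_-+a_c^{-1}c_-\otimes c_+$, and $\cp_c$ to its adjoint.
The straightening and loop relations hold, so $\cC$ acts on the tensor
powers of $V$.

\begin{prop}
For all $d$ and $n$, the space $V^{\otimes n}$ is a full tilting module for
$X^d_{n,m}$.
\end{prop}
\begin{proof}
We use Example \ref{contour}. Filter $V^{\otimes n}$ by the submodules
$A(l,n)V^{\otimes l}$. The $l$th section is a quotient of
$\bigoplus_{|v|=l}\Delta_n(v)\otimes Q_v$, where
$$Q_v=e_vV^{\otimes l}\big/e_vA(l-2,l)V^{\otimes(l-2)}.$$
Fix a colour $o$. Order the basis of $V$ so that $c_+>c_-$ for all $c$ and
$o_+$ is largest, and order monomials lexicographically. Coloured cups are
available in positions $i\leq d$, and uncoloured cups in all positions.
Taking leading terms, we see that $Q_v$ is spanned by those monomials in
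$e_vV^{\otimes l}$ which have no factor $c_+c_-$ starting in a position
$i\leq d$, and no factor $o_+o_-$ starting in a position $i>d$. Let $n_v$
be the number of these monomials.

Append a letter to such a monomial. The result is either allowed for
exactly one child of $v$, or ends in a forbidden factor. The results of the
second kind correspond, by deleting that factor, to the allowed monomials
for $v^-$. So $2m\,n_v$ is the sum of the $n_w$ over the neighbours $w$ of
$v$. It follows that $\sum_vn_v\dim\Delta_n(v)=(2m)^n$, and so all the
above surjections are isomorphisms. Thus $V^{\otimes n}$ has a standard
filtration. It is self-dual, and hence tilting.

Finally let $\bx\in e_vV^{\otimes|v|}$ be a monomial all of whose signs are
$+$. It is killed by all caps. So $\pi\mapsto\pi^*\bx$ is a homomorphism
$\Delta_n(v)\to V^{\otimes n}$ which preserves the forms, and its composite
with the dual map $V^{\otimes n}\to\nabla_n(v)$ is non-zero. The first map
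extends to the indecomposable tilting module $T(v)$, and the second lifts
to it. The resulting endomorphism of $T(v)$ is non-zero on the unique
composition factor $L_n(v)$, and so is invertible. Hence $T(v)$ is a
summand of $V^{\otimes n}$.
\end{proof}

\end{document}
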